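\documentclass[reqno,centertags,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\dd}{\mathfrak{d}}

\begin{document}

\title[Fourier decay in co-dimension two]{A short proof of the Fourier decay bounds for quadratic surfaces of co-dimension two in $\R^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Miao and Wang obtained lower bounds for the average Fourier decay of fractal measures on three-dimensional quadratic surfaces in $\R^5$. We give a short proof of all of these bounds. It uses a weighted $L^2$ norm that inherits decoupling by duality and gains a power under parabolic rescaling. No wave packets, pigeonholing or multilinear Kakeya estimates are needed. The only deep input is decoupling for the parabola and for the paraboloid in $\R^3$, and for several of the surfaces the proof is entirely elementary.
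\end{abstract}

\maketitle

\section{INTRODUCTION}

Let $\Pi\subset\R^m$ be a compact surface with surface measure $\sigma$, and let $0<\alpha\le m$. Throughout, $\mu$ is a finite positive Borel measure supported in the unit ball, and
$$ I_\alpha(\mu):=\iint\frac{d\mu(z)\,d\mu(z')}{|z-z'|^{\alpha}},\qquad \widehat\mu(\zeta):=\int e^{-2\pi i z\cdot\zeta}\,d\mu(z). $$
The decay rate $\beta(\alpha,\Pi)$ is the supremum of the $\beta$ such that every $\mu$ with $I_\alpha(\mu)<\infty$ obeys
$$ \int_\Pi|\widehat\mu(R\zeta)|^2\,d\sigma(\zeta)\lesssim R^{-\beta},\qquad R>1. $$

The problem arose for spheres, in Mattila's work \cite{M87} on distance sets. Wolff \cite{W99} completed its solution for the circle, and Erdo\u{g}an \cite{E04} gave a bilinear proof of Wolff's bound. Du and Zhang \cite{DZ} showed that $\beta(\alpha,\mathbb S^{m-1})\ge(m-1)\alpha/m$ for $\alpha>m/2$. Hyperboloids were treated by Barron, Erdo\u{g}an and Harris \cite{BEH}.

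Here we consider the surfaces
$$ S_\Q:=\{(\xi,\Q(\xi)):\xi\in[0,1]^3\}\subset\R^5, $$
where $\Q=(Q_1,Q_2)$, $Q_j(\xi)=\xi\cdot A_j\xi$, and $A_1,A_2$ are real symmetric matrices. The extension operator is
$$ E^\Q f(z):=\int_{[0,1]^3}e^{2\pi i(x\cdot\xi+y\cdot\Q(\xi))}f(\xi)\,d\xi,\qquad z=(x,y)\in\R^3\times\R^2. $$
We call $\mu$ $\alpha$-dimensional if $\mu(B(z,\rho))\le C_\mu\rho^\alpha$ for all balls, and we put $\mu_R(X):=R^\alpha\mu(X/R)$. Let $s(\alpha,S_\Q)$ be the infimum of the $s$ such that, for every $\alpha$-dimensional $\mu$,
$$ \|E^\Q f\|_{L^2(d\mu_R)}\lesssim R^s\|f\|_{2},\qquad f\in L^2,\ R\ge1. $$
Thus, as in \cite{CMW}, bounds on $s$ allow a loss of $R^\epsilon$.

The surfaces are sorted by the invariants of Guo, Oh, Zhang and Zorin-Kranich \cite{GOZZK}. The number $\dd_{d',n'}=\dd_{d',n'}(\Q)$ is the least number of variables on which $M'(\Q\circ M)$ depends, where $M\in\R^{3\times3}$ has rank $d'$ and $M'\in\R^{n'\times2}$ has rank $n'$. Call $\lambda_1Q_1+\lambda_2Q_2$ a \emph{combination} if $\lambda\in\R^2\setminus\{0\}$. Then the definition says the following.
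\begin{itemize}
\item $\dd_{3,1}$ is the least rank of a combination.
\item $\dd_{3,2}=3$ if and only if $\ker A_1\cap\ker A_2=\{0\}$.
\item $\dd_{2,2}$ is the least number of variables needed to express the restriction of $\Q$ to a two-dimensional subspace.
\item $\dd_{2,1}=0$ if and only if some combination vanishes on a two-dimensional subspace.
\item $\dd_{1,2}=0$ if $\Q(v)=0$ for some $v\ne0$, and $\dd_{1,2}=1$ otherwise.
\end{itemize}
The five cases (a)--(e) in Table \ref{tab} are those of \cite[Theorem 1.1]{CMW} and go back to Guo and Oh \cite{GO}.

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
Case & $(\dd_{3,1},\dd_{2,2})$ & Further condition & Bounds for $\beta$ & Bounds for $s$\\ \hline
(a) & $(1,1)$ & & $\frac\alpha3,\ \frac{2(\alpha-1)}3$ & $\frac\alpha3,\ \frac{\alpha+2}6$\\ \hline
(b) & $(1,2)$ & & $\frac\alpha3,\ \frac{3(\alpha-1)}4$ & $\frac\alpha3,\ \frac{\alpha+3}8$\\ \hline
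(c) & $(2,0)$ & & $\frac\alpha3$ & $\frac\alpha3$\\ \hline
(d) & $(2,1)$ & & $\frac\alpha2$ & $\frac\alpha4$\\ \hline
(e) & $(2,2)$ & $\dd_{1,2}=0$ & $\frac\alpha2$ & $\frac\alpha4$\\ \hline
(e) & $(2,2)$ & $\dd_{1,2}=1,\ \dd_{2,1}=0$ & $\frac\alpha2,\ \frac{3(\alpha-1)}4$ & $\frac\alpha4,\ \frac{\alpha+3}8$\\ \hline
(e) & $(2,2)$ & $\dd_{1,2}=\dd_{2,1}=1$ & $\frac\alpha2,\ \frac{2\alpha-1}3$ & $\frac\alpha4,\ \frac{\alpha+1}6$\\ \hline
\end{tabular}
\vskip0.2cm
\caption{The cases and their exponents.}\label{tab}
\end{table}

Our purpose is to reprove the two main results of Cao, Miao and Wang \cite[Theorems 1.2 and 1.3]{CMW}. Their piecewise formulas are the maxima and minima below, written out interval by interval.

\begin{theorem}\label{thm:beta}
Let $\alpha\in(0,5]$, and let $\Q$ satisfy $\dd_{3,2}=3$ and the conditions of a row of Table \ref{tab}. Then $\beta(\alpha,S_\Q)$ is at least the maximum of $\min\{\alpha,\frac12\}$, $\alpha-2$, and the bounds for $\beta$ in that row.
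\end{theorem}

\begin{theorem}\label{thm:s}
Under the same hypotheses, $s(\alpha,S_\Q)$ is at most the minimum of $\max\{0,\frac{2\alpha-1}4\}$, $1$, and the bounds for $s$ in that row.
\end{theorem}

The proof in \cite{CMW} runs the Du--Zhang argument, with its wave packets and dyadic pigeonholing, in three versions. It relies on the decoupling and multilinear estimates of \cite{GOZZK} for general quadratic forms, on Brascamp--Lieb inequalities, and on separate Stein--Tomas inequalities. Cao, Li, Miao and Pang \cite{CLMP} later extended the method to all co-dimensions, using $k$-linear restriction and the same general decoupling theorem. They also improved the bounds in some ranges; we do not attempt to recover all of those improvements.

We replace this machinery by one induction. Let $\|F\|_*^2$ be the supremum of $\int|F|^2w$ over the weights for which $w^r$ is $\alpha$-dimensional at all scales above $K^2$. Rescaling a frequency cube of side $1/K$ gains a factor $K^{-(5-\alpha)/r}$ in this quantity. So it is enough to compare $\|F\|_*^2$ with the sum of $\|F_\tau\|_*^2$ over such cubes $\tau$, and there are two short ways to do so. For $1/r+2/p=1$, any $\ell^2L^p$ decoupling inequality passes to $\|\cdot\|_*$, because H\"older's inequality is sharp on each cube of side $K^2$. For $r=1$, we expand the square and apply Plancherel's theorem to the transverse terms.

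Finally, the last row of Table \ref{tab} contains no surfaces, since $\dd_{2,1}=0$ for every $\Q$. This is a classical property of real pencils of conics. In case (e) it can also be read off from the normal forms of Duncan and Vargas \cite{DV}. Apart from textbook facts, we then need only the Bourgain--Demeter theorem \cite{BD} in $\R^2$ and $\R^3$. Even this is not used in cases (c) and (d), or in case (e) with $\dd_{1,2}=0$.

Several of the ideas are borrowed. Carrying a ball condition through parabolic rescaling is the idea of Du and Zhang \cite{DZ}, and separating transverse from non-transverse terms at a fixed scale $1/K$ is due to Bourgain and Guth \cite{BG}. The closest precedents for our norm are the weighted $L^2$ inequalities involving $w^r$ of Carbery, Iliopoulou and Wang \cite{CIW} and of Carbery, Li, Pang and Yung \cite{CLPY}, which are deduced from refined decoupling. Kim \cite{Kim} streamlined parts of \cite{DZ} by working with weighted $L^2$ estimates, using refined decoupling and multilinear Kakeya. The bilinear $L^2$ computation is the classical one of Fefferman and Zygmund. It was applied to fractal measures in \cite{E04} and to the present surfaces in \cite{GO,DV}.

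\vskip0.3cm
\noindent\textbf{Outline of paper.} Section 2 contains the standard reductions, and Section 3 contains the induction. Section 4 supplies its hypothesis by decoupling. Section 5 supplies it by a bilinear estimate and finishes the proof. The linear algebra is done in the appendix.

\vskip0.3cm
\noindent\textbf{Notation.} The number $K\ge2$ is always a power of $2$, and $\delta\le1$ is a power of $1/4$. Implicit constants may depend on $\Q,\alpha,r,\epsilon$ and $\mu$. They depend on $K$ only when we write $\lesssim_K$ or $C_K$. The letter $\tau$ denotes a closed dyadic cube of side $1/K$ in $[0,1]^3$, and $3\tau$ is its concentric triple. The side length of a cube $\Delta$ is $l(\Delta)$. Put
$$ N_\delta(X):=\{(\xi,\eta)\in X\times\R^2:|\eta-\Q(\xi)|\le\delta\}. $$
Let $\mathcal F_\delta$ be the space of $F\in L^2(\R^5)$ with Fourier support in $N_\delta([0,1]^3)$. For such $F$, define $F_\tau$ by $\widehat{F_\tau}=\widehat F\,1_{\tau\times\R^2}$, so that $\sum_\tau\|F_\tau\|_2^2=\|F\|_2^2$.

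\section{Preliminaries}

\noindent 2.1. \textbf{Two elementary bounds.} The first lemma is a variant of the usual duality argument \cite{W99,BEH}. It shows that Theorem \ref{thm:s} implies Theorem \ref{thm:beta}.

\begin{lemma}\label{lem:dual}
$\beta(\alpha,S_\Q)\ge\alpha-2s(\alpha,S_\Q)$.
\end{lemma}

\begin{proof}
Let $0<I_\alpha(\mu)<\infty$. Set $U(z):=\int|z-z'|^{-\alpha}d\mu(z')$ and $d\nu:=d\mu/U$. On a ball $B$ of radius $\rho$ we have $U\ge(2\rho)^{-\alpha}\mu(B)$, so $\nu(B)\le(2\rho)^\alpha$. For $s>s(\alpha,S_\Q)$, Cauchy--Schwarz gives
$$ \Big|\int E^\Q f(Rz)\,d\mu(z)\Big|^2\le I_\alpha(\mu)\int|E^\Q f(Rz)|^2d\nu(z)\lesssim R^{2s-\alpha}\|f\|_2^2. $$
The supremum of the left side over $\|f\|_2=1$ is $\int_{[0,1]^3}|\widehat\mu(R\xi,R\Q(\xi))|^2d\xi$, and $d\xi$ is comparable to $d\sigma$.
\end{proof}

The next lemma is also known. It is the argument of Mattila \cite{M87} and Sj\"olin \cite{S97}, with a Gaussian cutoff as in \cite{CLMP}.

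\begin{lemma}\label{lem:gauss}
If $k=\dd_{3,1}$, then $s(\alpha,S_\Q)\le\max\{0,\frac{2\alpha-k}4\}$.
\end{lemma}

\begin{proof}
Let $\lambda_j$ be the eigenvalues of $y_1A_1+y_2A_2$, and let $x_j'$ be the coordinates of $x$ in an orthonormal eigenbasis. The Gaussian integral
$$ \Phi(z):=\int_{\R^3}e^{2\pi i(x\cdot\xi+y\cdot\Q(\xi))-\pi|\xi|^2}d\xi $$
has modulus
$$ \prod_{j=1}^3(1+4\lambda_j^2)^{-1/4}\exp\Big(-\frac{\pi x_j'^2}{1+4\lambda_j^2}\Big). $$
All $|\lambda_j|$ are $\lesssim|y|$. By compactness of the unit circle, at least $k$ of them are $\gtrsim|y|$. Hence
$$ |\Phi(z)|\lesssim(1+|y|)^{-k/2}e^{-c|x|^2/(1+|y|)^2}\lesssim(1+|z|)^{-k/2}. $$
Since $1_{[0,1]^3}\lesssim e^{-\pi|\xi|^2}$, the $TT^*$ argument and Schur's test bound the squared norm of $E^\Q:L^2\to L^2(d\mu_R)$ by a constant times
$$ \sup_{|z|\le R}\int|\Phi(z-z')|\,d\mu_R(z')\lesssim\sum_{1\le2^j\le4R}2^{j(\alpha-k/2)}\lesssim R^{\max\{0,\alpha-k/2\}+\epsilon}. \qedhere $$
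\end{proof}

\noindent 2.2. \textbf{Localization.} Let $\omega(z):=(1+|z|)^{-6}$. If $P\in L^2(\R^5)$ has Fourier support in a fixed ball, then $P=P*\varphi$ for a fixed Schwartz function $\varphi$. Cauchy--Schwarz gives $|P|^2\lesssim|P|^2*\omega$. So for every positive measure $\nu$,
\begin{equation}\label{eq:lc}
\int|P|^2d\nu\lesssim\int|P|^2\,(\nu*\omega).
\end{equation}

Let $f$, $R$ and an $\alpha$-dimensional $\mu$ be given, and take $\delta\in[\frac1{4R},\frac1R)$. Fix a Schwartz function $\chi$ on $\R^2$ such that $|\chi|\ge1$ on the unit disc and $\widehat\chi$ is supported in that disc. Put $F(x,y):=\chi(\delta y)E^\Q f(x,y)$ and $w:=\mu_R*\omega$. By Plancherel and \eqref{eq:lc},
\begin{equation}\label{eq:red}
F\in\mathcal F_\delta,\qquad\|F\|_2\sim R\|f\|_2,\qquad\|E^\Q f\|_{L^2(d\mu_R)}^2\lesssim\int|F|^2w.
\end{equation}
The ball condition on $\mu_R$ gives
\begin{equation}\label{eq:w}
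w\lesssim1,\qquad\int w\lesssim R^\alpha,\qquad\int_\Delta w\lesssim l(\Delta)^\alpha\ \text{ for every cube }\Delta.
\end{equation}
In particular,
\begin{equation}\label{eq:trivial}
s(\alpha,S_\Q)\le1.
\end{equation}

Next fix a Schwartz function $\psi$ on $\R^5$ with $|\psi|\ge1$ on $[0,1]^5$ and with Fourier support in a ball about the origin whose radius is small in terms of $\Q$. For $\Delta=a+\rho[0,1)^5$, let $\psi_\Delta(z):=\psi((z-a)/\rho)$. Since $\Q$ is locally Lipschitz, if $F\in\mathcal F_\delta$ and $K\le\rho\le1/\delta$, then
\begin{equation}\label{eq:supp}
\psi_\Delta F_\tau\ \text{ has Fourier support in }\ N_{2/\rho}(3\tau).
\end{equation}

\vskip0.2cm
\noindent 2.3. \textbf{Equivalent forms.} Write $\Q\equiv\Q'$ if $\Q'(M\xi)=M'\Q(\xi)$ for some invertible $M,M'$. This preserves every $\dd_{d',n'}$. It also preserves $s(\alpha,S_\Q)$. To see this, let $c$ be the center of $[0,1]^3$, and replace $(M,M')$ by $(tM,t^2M')$ with $t>0$ small. Then the affine bijection
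$$ (\xi,\eta)\mapsto\big(c+M\xi,\ \Q'(c)+D\Q'(c)M\xi+M'\eta\big) $$
maps $S_\Q$ into $S_{\Q'}$. Hence $|E^\Q f|=|E^{\Q'}g|\circ L$, where $L$ is a fixed invertible linear map and $\|g\|_2\sim\|f\|_2$. Such a map changes the ball condition and the size of the support only by constants. So $s(\alpha,S_\Q)\le s(\alpha,S_{\Q'})$, and the relation is symmetric.

We use two normal forms, in which $q$ is an arbitrary quadratic form:
$$ \text{(I)}\quad\big(\xi_1^2,\ \xi_3^2+q(\xi_1,\xi_2)\big),\qquad\qquad\text{(II)}\quad\big(\xi_1^2+\xi_2^2,\ \xi_3^2+q(\xi_1,\xi_2)\big). $$
The following lemma is proved in the appendix.

\begin{lemma}\label{lem:alg}
Let $\dd_{3,2}=3$.
\begin{enumerate}
\item Some combination is a product of two real linear forms. In particular $\dd_{2,1}=0$.
\item In cases {\rm(a)} and {\rm(b)}, $\Q$ is equivalent to a pair of type {\rm(I)}.
\item In case {\rm(b)}, and in case {\rm(e)} with $\dd_{1,2}=1$, $\Q$ is equivalent to a pair of type {\rm(II)}.
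\item In cases {\rm(d)} and {\rm(e)}, the set $Z:=\{h\in\R^3:\operatorname{rank}D\Q(h)<2\}$ is a union of at most three lines through the origin.
\end{enumerate}
\end{lemma}

\noindent 2.4. \textbf{Decoupling.}

\begin{theorem}[Bourgain--Demeter \cite{BD}]\label{thm:BD}
Let $d\in\{1,2\}$, $2\le p\le2(d+2)/d$ and $C_0\ge1$. For each dyadic cube $\theta\subset[0,1]^d$ of side $1/K$, let $G_\theta\in L^p(\R^{d+1})$ have Fourier support in $\{(\xi,t):\xi\in3\theta,\ |t-|\xi|^2|\le C_0K^{-2}\}$. Then
$$ \Big\|\sum_\theta G_\theta\Big\|_p\le C_{\epsilon,p,C_0}K^\epsilon\Big(\sum_\theta\|G_\theta\|_p^2\Big)^{1/2}\qquad\text{for all }\epsilon>0. $$
\end{theorem}

This form with overlapping caps follows from the usual one: sort the cubes into $O(1)$ well-separated families and decouple each family at a scale $C/K$. By Fubini's theorem and Minkowski's inequality, the functions may also depend on further variables, with no condition on the corresponding frequencies.

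\section{The induction on scales}

Fix $r\ge1$ and $K$. A \emph{block} is a cube $K^2(k+[0,1)^5)$ with $k\in\mathbb Z^5$. Let $\mathcal W$ be the class of weights $w\ge0$ such that
\begin{equation}\label{eq:class}
\int_\Delta w^r\le l(\Delta)^\alpha\quad\text{for every cube $\Delta$ that is a union of blocks.}
\end{equation}
Define
$$ \|F\|_*^2:=\sup_{w\in\mathcal W}\int|F|^2w,\qquad T(\delta):=\sup\{\|F\|_*^2:F\in\mathcal F_\delta,\ \|F\|_2=1\}. $$
By H\"older's inequality, each $w\in\mathcal W$ has integral $\lesssim_K1$ on each block. So $w*\omega\lesssim_K1$, and \eqref{eq:lc} gives
\begin{equation}\label{eq:base}
\|P\|_*\lesssim_K\|P\|_2\quad\text{if $P$ has Fourier support in a fixed ball.}
\end{equation}
In particular $T(\delta)\lesssim_K1$.

\begin{lemma}\label{lem:scale}
If $\delta\le K^{-2}$ and $F\in\mathcal F_\delta$, then
$$ \|F_\tau\|_*^2\lesssim K^{-(5-\alpha)/r}\,T(K^2\delta)\,\|F_\tau\|_2^2. $$
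\end{lemma}

\begin{proof}
Write $\tau=c+[0,1/K]^3$, and put
$$ \Lambda(\xi,\eta):=\big(K^{-1}\xi,\ K^{-1}D\Q(c)\xi+K^{-2}\eta\big),\qquad L:=(\Lambda^\top)^{-1}. $$
Then $N_\delta(\tau)=(c,\Q(c))+\Lambda N_{K^2\delta}([0,1]^3)$. Hence $F_\tau\circ L$ is a modulation of some $G\in\mathcal F_{K^2\delta}$. Also $\|L^{-1}\|\lesssim1/K$.

Let $w\in\mathcal W$, and let $\Delta$ be a cube of side $\rho$ that is a union of blocks. Consider the cubes $\Delta'$ of the grid of side $K\rho$ that meet $L(\Delta)$. They are unions of blocks. Each $L^{-1}(\Delta')$ meets $\Delta$ and has diameter $\lesssim\rho$, so these disjoint sets lie in a bounded dilate of $\Delta$. Comparing volumes, there are $\lesssim|\det L|K^{-5}$ of them. Therefore
$$ \int_\Delta(w\circ L)^r=\frac1{|\det L|}\int_{L(\Delta)}w^r\lesssim K^{-5}(K\rho)^\alpha. $$
Thus $c_1K^{(5-\alpha)/r}\,w\circ L\in\mathcal W$ for some $c_1>0$ independent of $K$. For $F_\tau\neq0$ it follows that
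$$ \frac{\int|F_\tau|^2w}{\int|F_\tau|^2}=\frac{\int|G|^2\,(w\circ L)}{\int|G|^2}\lesssim K^{-(5-\alpha)/r}\,T(K^2\delta). \qedhere $$
\end{proof}

\begin{proposition}\label{prop:ind}
Let $r\ge1$, $\gamma\ge0$ and $\kappa:=\frac{5-\alpha}{2r}-\gamma$. Suppose that for all $\epsilon>0$, all $K$, all $\delta\le K^{-2}$ and all $F\in\mathcal F_\delta$,
\begin{equation}\label{eq:hyp}
\|F\|_*^2\le C_\epsilon K^{2\gamma+\epsilon}\sum_\tau\|F_\tau\|_*^2+C_K\delta^\kappa\|F\|_2^2.
\end{equation}
Then $s(\alpha,S_\Q)\le1-\kappa/2$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:scale} and \eqref{eq:hyp} give
$$ T(\delta)\le C_\epsilon'K^{\epsilon-2\kappa}T(K^2\delta)+C_K\delta^\kappa,\qquad\delta\le K^{-2}. $$
Given $\epsilon$, fix $K$ so large that $C'_\epsilon K^{-\epsilon}\le\frac12$. Then $a(\delta):=\delta^{\epsilon-\kappa}T(\delta)$ satisfies
$$ a(\delta)\le\tfrac12a(K^2\delta)+C_K,\qquad\delta\le K^{-2}. $$
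By \eqref{eq:base}, $a(\delta)\lesssim_K1$ for $K^{-2}<\delta\le1$. So $a$ is bounded, that is, $T(\delta)\lesssim_K\delta^{\kappa-\epsilon}$.

By \eqref{eq:w}, the weight in \eqref{eq:red} satisfies $w^r\lesssim w$ and is a bounded multiple of an element of $\mathcal W$. Hence $\|E^\Q f\|_{L^2(d\mu_R)}^2\lesssim_KR^{2-\kappa+\epsilon}\|f\|_2^2$.
\end{proof}

\section{Bounds from the $\ell^2$ decoupling}

In this section $\Q$ is one of the two normal forms. We take
$$ (p,r,\gamma)=\big(6,\tfrac32,\tfrac13\big)\ \text{ for type (I)},\qquad(p,r,\gamma)=(4,2,0)\ \text{ for type (II)}. $$
In both cases $1/r+2/p=1$.

\begin{lemma}\label{lem:dec}
If each $G_\tau\in L^2(\R^5)$ has Fourier support in $N_{2K^{-2}}(3\tau)$, then
$$ \Big\|\sum_\tau G_\tau\Big\|_p\lesssim K^{\gamma+\epsilon}\Big(\sum_\tau\|G_\tau\|_p^2\Big)^{1/2}. $$
\end{lemma}

\begin{proof}
Write $\tau=J_1\times J_2\times J_3$. We first separate the squares $J_1\times J_2$. For type (II), apply Theorem \ref{thm:BD} with $d=2$ in the variables $(x_1,x_2,y_1)$.

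For type (I), apply it with $d=1$ in $(x_1,y_1)$ to separate the intervals $J_1$. For fixed $J_1$, the intervals $J_2$ can then be separated at a cost of $O(K^{1/3})$. Indeed, let $\Pi_J$ be a smooth frequency cutoff in $\xi_2$ that equals $1$ on $3J$ and is supported in $5J$. The map $(g_J)\mapsto\sum_J\Pi_Jg_J$ has norm $O(1)$ from $\ell^2(L^2)$ to $L^2$, and norm $O(K^{1/2})$ from $\ell^2(L^\infty)$ to $L^\infty$. By interpolation it has norm $O(K^{1/3})$ from $\ell^2(L^6)$ to $L^6$.

Now fix $J_1\times J_2$. On its triple, $q$ is within $O(K^{-2})$ of an affine function $\ell$. The frequency shear $\eta_2\mapsto\eta_2-\ell(\xi_1,\xi_2)$ preserves $L^p$ norms and moves the Fourier supports into $\{|\eta_2-\xi_3^2|\lesssim K^{-2}\}$. Theorem \ref{thm:BD} with $d=1$ in $(x_3,y_2)$ then separates the intervals $J_3$.
\end{proof}

\begin{proposition}\label{prop:dec}
For type {\rm(I)}, $s(\alpha,S_\Q)\le\min\{\frac{\alpha+2}6,\frac\alpha3\}$. For type {\rm(II)}, $s(\alpha,S_\Q)\le\frac{\alpha+3}8$.
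\end{proposition}

\begin{proof}
Let $B$ range over the blocks. For $w\in\mathcal W$ and $G\in L^p$,
\begin{equation}\label{eq:key}
\sum_B\|w\|_{L^r(B)}\|G\|_{L^p(B)}^2\le\|G\|_*^2.
\end{equation}
Indeed, define $w':=\|w\|_{L^r(B)}\big(|G|/\|G\|_{L^p(B)}\big)^{p-2}$ on each block where $G$ does not vanish a.e., and $w':=w$ on the other blocks. Then $w'$ and $w$ have the same $L^r$ norm on every block, so $w'\in\mathcal W$. The left side of \eqref{eq:key} equals $\int|G|^2w'$.

Let $\delta\le K^{-2}$, $F\in\mathcal F_\delta$ and $w\in\mathcal W$. H\"older's inequality, \eqref{eq:supp} and Lemma \ref{lem:dec} give
$$ \int|F|^2w\le\sum_B\|w\|_{L^r(B)}\|\psi_BF\|_p^2\lesssim K^{2\gamma+\epsilon}\sum_\tau\sum_B\|w\|_{L^r(B)}\|\psi_BF_\tau\|_p^2. $$
The numbers $c_k:=\sup_{k+[0,1]^5}|\psi|^2$ are summable over $k\in\mathbb Z^5$. Since $p\ge2$,
$$ \|\psi_BF_\tau\|_p^2\le\sum_kc_k\|F_\tau\|_{L^p(B+K^2k)}^2. $$
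Each translate $w(\cdot-K^2k)$ lies in $\mathcal W$. Applying \eqref{eq:key} to these translates, we obtain
$$ \|F\|_*^2\lesssim K^{2\gamma+\epsilon}\sum_\tau\|F_\tau\|_*^2. $$
So Proposition \ref{prop:ind} applies, with $\kappa=\frac{4-\alpha}3$ for type (I) and $\kappa=\frac{5-\alpha}4$ for type (II). This gives the bounds $\frac{\alpha+2}6$ and $\frac{\alpha+3}8$.

For the remaining bound, let $\Q$ be of type (I). Take $F,w,\delta$ as in \eqref{eq:red}, and let $K=\delta^{-1/2}$. Since $|N_\delta(\tau)|\sim K^{-7}$, Bernstein's inequality gives $\|F_\tau\|_6\lesssim K^{-7/3}\|F_\tau\|_2$. By Lemma \ref{lem:dec},
$$ \|F\|_6\lesssim K^{-2+\epsilon}\|F\|_2\lesssim R^\epsilon\|f\|_2. $$
By \eqref{eq:w}, $\int|F|^2w\le\|w\|_{3/2}\|F\|_6^2\lesssim R^{2\alpha/3+2\epsilon}\|f\|_2^2$. Thus $s(\alpha,S_\Q)\le\alpha/3$.
\end{proof}

\section{Bounds from a bilinear estimate}

In this section $\Q$ is in case (d) or (e), and $Z$ is the set in Lemma \ref{lem:alg}(4). Call $\tau$ and $\tau'$ \emph{transverse} if the difference set $3\tau-3\tau'$ does not meet $Z$. This relation is symmetric. If it fails, the difference of the centers lies within $O(1/K)$ of one of at most three lines. So each $\tau$ is transverse to all but $O(K)$ cubes $\tau'$.

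\begin{lemma}\label{lem:bil}
Let $\tau,\tau'$ be transverse, and let $G,G'\in L^2$ have Fourier supports in $N=N_{2\delta}(3\tau)$ and $N'=N_{2\delta}(3\tau')$. Then $\|GG'\|_2\lesssim_K\delta^2\|G\|_2\|G'\|_2$.
\end{lemma}

\begin{proof}
By Plancherel and Cauchy--Schwarz,
$$ \|GG'\|_2^2\le\sup_{(a,b)\in\R^3\times\R^2}\big|N\cap((a,b)-N')\big|\ \|G\|_2^2\|G'\|_2^2. $$
Let $(\xi,\eta)$ lie in this intersection, and put $h:=2\xi-a\in3\tau-3\tau'$. The quantity
$$ \Q(\xi)+\Q(a-\xi)=\tfrac12\big(\Q(a)+\Q(h)\big) $$
is within $4\delta$ of $b$. So $\Q(h)$ lies in a disc of radius $8\delta$ determined by $(a,b)$. The compact set $3\tau-3\tau'$ is covered by finitely many charts in which $\Q$ is a coordinate projection, because $\Q$ is a submersion off $Z$. Hence $h$, and with it $\xi$, lies in a set of measure $\lesssim_K\delta^2$. For each $\xi$, the point $\eta$ lies in a disc of radius $2\delta$. So the intersection has measure $\lesssim_K\delta^4$.
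\end{proof}

\begin{proposition}\label{prop:bil}
In cases {\rm(d)} and {\rm(e)}, $s(\alpha,S_\Q)\le\alpha/4$.
\end{proposition}

\begin{proof}
Take $r=1$. Let $\delta\le K^{-2}$, $F\in\mathcal F_\delta$ and $w\in\mathcal W$. Expand $|F|^2$, and use $2|F_\tau F_{\tau'}|\le|F_\tau|^2+|F_{\tau'}|^2$ for the non-transverse pairs. This gives
$$ |F|^2\lesssim K\sum_\tau|F_\tau|^2+\sum_{\tau,\tau'\ \mathrm{transverse}}|F_\tau F_{\tau'}|. $$
Fix a transverse pair, and let $\Delta$ range over the grid of cubes of side $1/\delta$. These are unions of blocks. By Cauchy--Schwarz and \eqref{eq:class}, followed by \eqref{eq:base}, \eqref{eq:supp} and Lemma \ref{lem:bil},
$$ \int_\Delta|F_\tau F_{\tau'}|\,w\le\delta^{-\alpha/2}\|\psi_\Delta^2F_\tau F_{\tau'}\|_*\lesssim_K\delta^{2-\alpha/2}\|\psi_\Delta F_\tau\|_2\|\psi_\Delta F_{\tau'}\|_2. $$
Sum over $\Delta$, using Cauchy--Schwarz and $\sum_\Delta|\psi_\Delta|^2\lesssim1$, and then sum over the at most $K^6$ pairs. We obtain
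$$ \|F\|_*^2\lesssim K\sum_\tau\|F_\tau\|_*^2+C_K\delta^{2-\alpha/2}\|F\|_2^2. $$
This is \eqref{eq:hyp} with $\gamma=\frac12$ and $\kappa=2-\frac\alpha2$. Proposition \ref{prop:ind} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:beta} and \ref{thm:s}]
The bounds $\max\{0,\frac{2\alpha-1}4\}$ and $1$ come from Lemma \ref{lem:gauss} and \eqref{eq:trivial}. In case (c), Lemma \ref{lem:gauss} applies with $k=2$, so
$$ s(\alpha,S_\Q)\le\min\big\{\max\{0,\tfrac{\alpha-1}2\},\,1\big\}\le\tfrac\alpha3. $$
Proposition \ref{prop:dec} and Lemma \ref{lem:alg}(2),(3) give all the entries for (a) and (b). They also give $\frac{\alpha+3}8$ in case (e) with $\dd_{1,2}=1$. Proposition \ref{prop:bil} gives $\alpha/4$ in cases (d) and (e). The last row of Table \ref{tab} is empty by Lemma \ref{lem:alg}(1). This proves Theorem \ref{thm:s}, and Theorem \ref{thm:beta} follows from Lemma \ref{lem:dual}.
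\end{proof}

\appendix
\section{The proof of Lemma \ref{lem:alg}}

We pass freely to equivalent pairs, and $e_3$ denotes the third basis vector.

\vskip0.2cm
\noindent(1) The middle eigenvalue of $A_1\cos t+A_2\sin t$ is continuous in $t$ and is replaced by its negative under $t\mapsto t+\pi$. So it vanishes for some $t$. In an eigenbasis, that combination has the form $a^2\xi_1^2-b^2\xi_2^2=(a\xi_1-b\xi_2)(a\xi_1+b\xi_2)$, which vanishes on a plane.

\vskip0.2cm
\noindent(2) Since $\dd_{3,1}=1$, we may assume $Q_1=\xi_1^2$. Since $\dd_{2,2}\ge1$, the form $Q_2$ does not vanish identically on $\{\xi_1=0\}$. So we may assume $Q_2(e_3)=1$. Completing the square in $\xi_3$ leaves $Q_1$ unchanged and gives type (I).

\vskip0.2cm
\noindent(3) We first show that $\dd_{1,2}=1$ in case (b) as well. Take $Q_1=\xi_1^2$, and suppose that $\Q(v)=0$ with $v\ne0$. Then $A_1v=0$ and $v\cdot A_2v=0$. Choose a plane containing $v$ and orthogonal to $A_2v$. On this plane $\Q$ is invariant under translation along $v$, which contradicts $\dd_{2,2}=2$.

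So in both cases $Q_1$ and $Q_2$ have no common zero other than $0$. By (1) we may assume that $Q_1=\xi_1^2$ or $Q_1=\xi_1\xi_2$, and then that $Q_2(e_3)=1$. Every plane on which $Q_1$ vanishes contains $e_3$, so $Q_2$ is positive definite on it. Now complete squares in $Q_2$ and subtract a multiple of $Q_1$. If $Q_1=\xi_1^2$, this gives $Q_2=\xi_2^2+\xi_3^2$. If $Q_1=\xi_1\xi_2$, it gives $Q_2=a^2\xi_1^2+b^2\xi_2^2+\xi_3^2$ with $ab\ne0$, and then
$$ Q_2+2ab\,Q_1=(a\xi_1+b\xi_2)^2+\xi_3^2. $$
Either way, some combination is the sum of the squares of two independent linear forms. So we may assume instead that $Q_1=\xi_1^2+\xi_2^2$. Again $Q_2(e_3)\ne0$, and completing the square in $\xi_3$ gives type (II).

\vskip0.2cm
\noindent(4) The rows of $D\Q(h)$ are $2A_1h$ and $2A_2h$, so $Z=\bigcup_{\lambda\ne0}\ker(\lambda_1A_1+\lambda_2A_2)$. Each kernel has dimension at most one, because $\dd_{3,1}=2$. It therefore suffices to show that the binary cubic $\det(\lambda_1A_1+\lambda_2A_2)$ is not identically zero.

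Suppose that it is. Then $A_1$ and $A_2$ have rank two. Let $u$ and $v$ span their respective kernels; these vectors are independent since $\dd_{3,2}=3$. In a basis with $u=e_3$ and $A_1=\operatorname{diag}(a,b,0)$, $ab\neq0$, the coefficient of $t$ in $\det(A_1+tA_2)$ is $ab\,Q_2(u)$. Hence $Q_2(u)=0$, and likewise $Q_1(v)=0$. For all real $t_1,t_2$ we then have
$$ \Q(t_1u+t_2v)=\big(t_2^2Q_1(v),\ t_1^2Q_2(u)\big)=0. $$
This contradicts $\dd_{2,2}\ge1$. \qed

\end{document}
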